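# A one-page proof of the rank distribution for Gram matrices of m-sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Tang, Fan and Zhou determined the rank distribution of the Gram matrices formed from consecutive windows of a binary m-sequence. Their proof uses Galois descent, Bézoutians and a generating-function enumeration. We give a short proof that uses only divisibility of polynomials and one double count. The same argument gives their rank formula and their three theorems on rank dynamics. It also works over every finite field, which settles the two open problems they pose.

## 1. Introduction

Let $f=\sum_i f_iz^i\in\mathbb F_2[z]$ be primitive of degree $n$. Let $s=(s_j)_{j\ge0}$ be an m-sequence with characteristic polynomial $f$, that is, a nonzero solution of the recurrence $\sum_i f_is_{i+j}=0$ $(j\ge0)$. For $t\ge1$ put

$$G_t=(s_{i+j})_{0\le i<n,\ 0\le j<t},\qquad r(t)=\operatorname{rank}(G_tG_t^\top).$$

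Let $N_k$ be the number of $t\in\{1,\dots,2^n-1\}$ with $r(t)=k$.

**Theorem 1** (Liu, Tang, Fan and Zhou [1, Theorem 1.1]). *For $n\ge3$,*

$$N_0=1,\qquad N_1=2,\qquad N_k=2^{k-1}\quad(2\le k\le n-1),\qquad N_n=2^{n-1}-2.$$

**Previous work.** The only earlier proof I know is the original one. It has five stages.

1. A Vandermonde factorization moves the problem to a matrix over $\mathbb F_{2^n}$.
2. Galois descent and partial fractions show that a singular matrix arises from a rational function of a special form.
3. A factorization into self-reciprocal and remaining parts puts these functions in canonical form.
4. A second matrix factorization and the rank theorem for Bézoutians give the rank.
5. Generating functions count the polynomials coprime to their reciprocals, and then the canonical forms. (Polynomials without self-reciprocal factors were also counted by Price and Thompson [2].)

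The analogues of Theorem 1 over $\mathbb F_3$ and $\mathbb F_5$ are conjectured in [1, Section 6].

**What is new.** Section 2 is a complete proof of Theorem 1 that needs none of this machinery. It rests on two observations.

- Cutting a power series after $t$ terms identifies the *whole kernel* of $G_tG_t^\top$ with the solution space of one polynomial congruence. This gives singularity and the exact rank together.
- The number of $t$ with $r(t)\le m$ is a difference of two counts of polynomials of degree at most $m$. These counts look only at the first and last coefficients.

The later sections are not needed for Theorem 1. Section 3 recovers the other main results of [1]. Section 4 proves a new result, the rank distribution over any $\mathbb F_q$, and deduces both conjectures.

**Borrowed ideas.** The link between singular Gram matrices and quotients of a reversed polynomial by the polynomial itself is due to [1]. So is the use of the $2n$ roots of $f$ and its reciprocal to force a polynomial identity. Step 2 below is the standard uniqueness argument of rational function reconstruction [3, §5.7].

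## 2. Proof of Theorem 1

Let $P_m$ be the space of polynomials over $\mathbb F_2$ of degree at most $m$. For $p\in P_m$, let $p^{[m]}=z^mp(1/z)\in P_m$ be its reversal. Put $\tilde f=f^{[n]}$, and let $\alpha$ be a root of $f$.

The polynomials $f$ and $\tilde f$ are irreducible, with roots $\alpha$ and $\alpha^{-1}$ respectively. They are coprime: otherwise $\alpha^{-1}=\alpha^{2^i}$ for some $0\le i<n$, so $2^n-1$ divides $2^i+1$, which is impossible for $n\ge3$. Evaluating at $\alpha$ and at $\alpha^{-1}$ therefore gives, for $a,b\in P_m$,

$$f\tilde f\mid a-z^tb\quad\iff\quad a(\alpha)=\alpha^tb(\alpha)\ \text{ and }\ b^{[m]}(\alpha)=\alpha^ta^{[m]}(\alpha).\tag{1}$$

Define

$$K_t=\{(a,b)\in P_{n-1}\times P_{n-1}:\ f\tilde f\mid a-z^tb\}.$$

### Step 1. The kernel

*We have $\dim K_t=n-r(t)$.*

Recall two basic facts about the recurrence.

- Its solutions $u$ are the coefficient sequences of the series $a/\tilde f$ with $a\in P_{n-1}$. Indeed, the recurrence says that $\tilde f\sum_j u_jz^j$ has no terms of degree $\ge n$.
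- A polynomial $w$ satisfies $\sum_jw_js_{i+j}=0$ for all $i\ge0$ if and only if $f\mid w$. Indeed, such $w$ form a proper ideal containing the irreducible $f$. In particular, the first $n$ shifts of $s$ are a basis of the solutions.

For $c\in\mathbb F_2^n$, put $u_j=\sum_{i<n}c_is_{i+j}$ and write $\sum_j u_jz^j=a/\tilde f$. Then $c\mapsto a$ is a linear bijection onto $P_{n-1}$, and $G_t^\top c$ is the coefficient vector of $w=\sum_{j<t}u_jz^j$. The tail $(u_{t+j})_{j\ge0}$ is also a solution, with series $b/\tilde f$, say. Thus

$$a-z^tb=w\tilde f.$$

Since $\tilde f(0)\ne0$, this $b$ is the only element of $P_{n-1}$ with $\tilde f\mid a-z^tb$.

The entries of $G_tG_t^\top c$ are the first $n$ terms of the solution $(\sum_jw_js_{i+j})_{i\ge0}$. They vanish if and only if that whole solution vanishes. This means $f\mid w$, or equivalently $(a,b)\in K_t$. So $c\mapsto(a,b)$ is an isomorphism from $\ker(G_tG_t^\top)$ onto $K_t$.

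### Step 2. One generator

*If $k=r(t)<n$, there is $h\in P_k$ such that $h$ and $h^{[k]}$ are coprime, the larger of their degrees is $k$, and*

$$K_t=\{(gh^{[k]},\,gh):\ g\in P_{n-1-k}\}.\tag{2}$$

Take a nonzero pair in $K_t$. Its gcd has degree less than $n$, so it is prime to $f\tilde f$ and can be cancelled. This gives a coprime pair $(a,h)\in K_t$.

For any $(a',b')\in K_t$, the polynomial $a'h-ab'$ is divisible by $f\tilde f$ and has degree less than $2n$, so it is zero. By coprimality, $(a',b')=(ga,gh)$ for some polynomial $g$. Conversely, every such multiple with entries in $P_{n-1}$ lies in $K_t$. Hence $\dim K_t=n-\max(\deg a,\deg h)$, and Step 1 gives $\max(\deg a,\deg h)=k$.

By (1), the pair $(h^{[k]},a^{[k]})$ also lies in $K_t$. Its entries have degree at most $k$, so it is a nonzero constant multiple of $(a,h)$. Over $\mathbb F_2$ this says $a=h^{[k]}$.

### Step 3. The count

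Fix $m$ with $0\le m<n$. Define the following subspaces of $P_m$:

$$W=\{p:\ p^{[m]}(0)=p(0)=0\},\qquad V_t=\{p:\ p^{[m]}(\alpha)=\alpha^tp(\alpha)\}.$$

If $0\ne p\in P_m$, then $p(\alpha)$ and $p^{[m]}(\alpha)$ are nonzero. Since $\alpha$ is primitive, *each nonzero $p\in P_m$ lies in exactly one of $V_1,\dots,V_{2^n-1}$*. By (1), a polynomial $p\in P_m$ lies in $V_t$ if and only if $(p^{[m]},p)\in K_t$.

If $r(t)>m$, then $V_t=0$ by Steps 1 and 2.

Suppose instead that $k=r(t)\le m$. By (2), the linear map $p\mapsto(p^{[m]}(0),p(0))$ sends $V_t$ into the span of $(h^{[k]}(0),h(0))$. This vector is nonzero by coprimality, and it is the image of $(1+z+\dots+z^{m-k})h\in V_t$. So the kernel $V_t\cap W$ is exactly half of $V_t$.

The two cases together say that

$$|V_t\setminus W|-|(V_t\cap W)\setminus\{0\}|=\begin{cases}1,&r(t)\le m,\\0,&r(t)>m.\end{cases}$$

Summing over $1\le t\le 2^n-1$ gives

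$$N_0+\dots+N_m=|P_m\setminus W|-|W\setminus\{0\}|=2^{m+1}-2|W|+1.$$

For $m=0$ we have $|W|=1$, so $N_0=1$. For $1\le m<n$ we have $|W|=2^{m-1}$, so

$$N_0+\dots+N_m=2^m+1.$$

Finally, $N_0+\dots+N_n=2^n-1$. Taking differences proves Theorem 1. ∎

## 3. The rank formula and the dynamics

By (1) and Step 1, $r(t)$ depends only on $t$ modulo $2^n-1$, and we now regard $t$ in this way.

For a nonzero polynomial $u$, write $\tilde u=u^{[\deg u]}$. Call $u$ *admissible* if $u(0)=1$ and $\gcd(u,\tilde u)=1$. A *representation* of $t$ is a pair $(u,e)$, with $u$ admissible and $e\in\mathbb Z$, such that

$$\alpha^e\tilde u(\alpha)=\alpha^tu(\alpha).$$

Its *size* is $\deg u+|e|$. For sizes below $n$, the next statement is the canonical representation and rank formula of [1, Section 3]. We extend it to sizes $n$ and $n+1$.

**Proposition 2.** *If $r(t)<n$, then $t$ has exactly one representation of size at most $n+1$, and that size is $r(t)$. If $r(t)=n$, then $t$ has no representation of size less than $n$. Consequently, whenever $t$ has a representation of size $d\le n+1$, we have $r(t)=\min(d,n)$.*

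*Proof.* Given a representation of size $d$, put $(a,b)=(z^e\tilde u,u)$ if $e\ge0$, and $(a,b)=(\tilde u,z^{-e}u)$ if $e<0$. Then $a=b^{[d]}$ and $a(\alpha)=\alpha^tb(\alpha)$, so $f\tilde f\mid a-z^tb$ by (1). If $d<n$, it follows that $K_t\ne0$ and $r(t)<n$. This proves the second claim.

Now let $k=r(t)<n$, and take $h$ from Step 2. Write $h=z^iv$ with $v(0)=1$. Then $h^{[k]}=z^j\tilde v$ with $i+j+\deg v=k$. By coprimality, $v$ is admissible and $\min(i,j)=0$. So $(v,j-i)$ represents $t$ and has size $k$.

Let $(u,e)$ be any representation of $t$ of size at most $n+1$, with $(a,b)$ as above. The polynomial $ah-bh^{[k]}$ has degree at most $2n$ and is divisible by $f\tilde f$. It also vanishes at $1$, because reversal preserves the value at $1$. Since $f(1)\tilde f(1)\ne0$, it is zero. Hence $z^e\tilde u/u=z^{j-i}\tilde v/v$. Comparing orders at $0$, and then reduced denominators, gives $(u,e)=(v,j-i)$. ∎

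**Corollary 3** ([1, Theorems 1.2–1.4]). *Let $n\ge3$.*

1. *If $r(t)<n$, then $r(t+1)=r(t)\pm1$.*
2. *If $r(t-1)=n-1$ and $r(t)=n$, then $r(t+1)=n$.*
3. *The number of residues $t$ with $r(t-1)=r(t+1)=r(t)+1$ is $(2^{n-1}-(-1)^{n-1})/3$.*

*Proof.* If $(u,e)$ represents $t$, then $(u,e+j)$ represents $t+j$. So if $r(t)<n$ and $(u,e)$ is its representation of size $r(t)$, Proposition 2 gives

$$r(t\pm1)=\deg u+|e\pm1|.\tag{3}$$

This proves part 1.

In part 2, let $(u,e)$ represent $t-1$ with size $n-1$. By (3), $e\ge0$. Then $(u,e+2)$ represents $t+1$ and has size $n+1$, so $r(t+1)=n$.

For part 3, let $L_k$ be the number of admissible polynomials of degree at most $k$. Each pair $(u,e)$ of size $k<n$ represents exactly one residue, so these pairs correspond bijectively to the residues of rank $k$. By (3), the residues to be counted are those with $e=0$, and there are $L_{n-1}$ of them. Counting the pairs with $e\ge0$ and with $e<0$ separately gives $N_k=L_k+L_{k-1}$ for $1\le k<n$. From $L_0=1$ and Theorem 1, induction gives $L_k=(2^k-(-1)^k)/3$ for $1\le k<n$. ∎

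**Remark.** The bound $n+1$ in Proposition 2 is sharp. Take $f=z^5+z^2+1$. The powers $\alpha^8,\alpha^{27},\alpha^{25},\alpha^{17}$ equal, respectively,

$$\alpha^3+\alpha^2+1,\qquad \alpha^3+\alpha+1,\qquad \alpha^4+\alpha^3+1,\qquad \alpha^4+\alpha+1.$$

So $t=23$ has the representation $(z^3+z^2+1,\,4)$ of size $7=n+2$. It also has the representation $(z^4+z^3+1,\,0)$ of size $4$, so $r(23)=4$. Thus a representation of size at least $n$ does not by itself imply full rank. That inference is made in [1, Section 4] for sizes $n$ and $n+1$, and Proposition 2 justifies it.

## 4. Arbitrary finite fields

Now let $f$ be primitive of degree $n$ over $\mathbb F_q$. Define $s$, $G_t$ and $r(t)$ as before, and let $N_k$ count the $t\in\{1,\dots,q^n-1\}$ with $r(t)=k$.

**Theorem 4.** *Let $n\ge2$ and $(q,n)\ne(2,2)$. If $q$ is even, then*

$$N_0=1,\quad N_1=q,\quad N_k=(q-1)q^{k-1}\ \ (2\le k<n),\quad N_n=(q-1)q^{n-1}-2.$$

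*If $q$ is odd, put $c_k=\frac{q-1}{q+1}\bigl(q^k-(-1)^k\bigr)$. Then*

$$N_0=2,\qquad N_k=2c_k\ \ (1\le k<n),\qquad N_n=c_n-2.$$

*Proof.* Use the notation of Section 2 over $\mathbb F_q$. The hypothesis gives $q^{n-1}+1<q^n-1$, so $f$ and $\tilde f$ are coprime. Then (1) and Step 1 hold unchanged.

Step 2 holds up to its last sentence, and gives $(h^{[k]},a^{[k]})=\varepsilon_t(a,h)$ for a constant $\varepsilon_t$. This constant depends only on $t$, because $(a,h)$ is unique up to a scalar. Reversing twice gives $\varepsilon_t^2=1$. So (2) becomes

$$K_t=\{(\varepsilon_t\,gh^{[k]},\,gh):\ g\in P_{n-1-k}\},\qquad\varepsilon_t=\pm1.$$

In Step 3, with $k=r(t)$, there are now three cases.

- If $k>m$, then $V_t=0$.
- If $k=m$, then $V_t=\mathbb F_qh$ when $\varepsilon_t=1$, and $V_t=0$ otherwise.
- If $k<m$, then $V_t$ contains $(1+\varepsilon_tz^{m-k})h$.

Thus, whenever $V_t\ne0$, the map $p\mapsto(p^{[m]}(0),p(0))$ has rank exactly one on $V_t$. So $V_t\cap W$ has index $q$ in $V_t$, and

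$$\frac{|V_t\setminus W|}{q-1}-|(V_t\cap W)\setminus\{0\}|=1.$$

The left side is $0$ when $V_t=0$. Summing over $1\le t\le q^n-1$ gives

$$\#\{t:V_t\ne0\}=\frac{q^{m+1}-|W|}{q-1}-|W|+1=\begin{cases}1,&m=0,\\q^m+1,&1\le m<n.\end{cases}\tag{4}$$

If $q$ is even, then $\varepsilon_t=1$ always. The left side of (4) is $N_0+\dots+N_m$, and taking differences gives the result.

If $q$ is odd, put $H=(q^n-1)/2$, so that $\alpha^H=-1$. By (1), the map $(a,b)\mapsto(-a,b)$ takes $K_t$ onto $K_{t+H}$. Hence $r(t+H)=r(t)$, and $\varepsilon_{t+H}=-\varepsilon_t$ when $r(t)<n$. The left side of (4) is therefore

$$N_0+\dots+N_{m-1}+\tfrac12N_m.$$

This gives $N_0=2$, $N_1=2(q-1)=2c_1$, and $N_m+N_{m-1}=2(q-1)q^{m-1}$ for $2\le m<n$. Since $c_m+c_{m-1}=(q-1)q^{m-1}$, induction gives $N_m=2c_m$ for $1\le m<n$. Finally,

$$N_n=(q^n-1)-(q^{n-1}+1)-c_{n-1}=c_n-2.\qquad∎$$

**Corollary 5** (the two open problems of [1, Section 6]). *Let $n\ge2$ and $q\in\{3,5\}$. The number of $t$ with $1\le t\le(q^n-1)/(q-1)$ and $r(t)=k$ is as follows.*

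| | $k=0$ | $1\le k\le n-1$ | $k=n$ |
|---|---|---|---|
| $q=3$ | $1$ | $\dfrac{3^k-(-1)^k}{2}$ | $\dfrac{3^n-(-1)^n}{4}-1$ |
| $q=5$ | $0$ | $\dfrac{5^k-(-1)^k}{3}$ | $\dfrac{5^n-(-1)^n}{6}$ |

*Proof.* Since $r(t+H)=r(t)$, the counts on $1\le t\le H$ are $1$, $c_k$ and $c_n/2-1$ in the three cases. For $q=3$ this is the claim.

For $q=5$ the range is $1\le t\le H/2$. Exchanging $a$ and $b$ in (1) shows that $r(-t)=r(t)$, with $t$ read modulo $5^n-1$. Hence $r(H-t)=r(t)$. Also $r(H)=0$, because $(-b,b)\in K_H$ for all $b\in P_{n-1}$.

At the midpoint, $x=\alpha^{H/2}$ satisfies $x^2=-1$, so $x\in\mathbb F_5$ and $x\ne x^{-1}$. If $(a,b)\in K_{H/2}$, then $a-xb$ vanishes at $\alpha$ and $a-x^{-1}b$ vanishes at $\alpha^{-1}$. Both have degree less than $n$, so both are zero, and $a=b=0$. Thus $r(H/2)=n$.

The remaining values in $\{1,\dots,H\}$ fall into pairs $\{t,H-t\}$ of equal rank, each with one member below $H/2$. So the counts on $1\le t\le H/2$ are $0$, $c_k/2$ and $1+\tfrac12(c_n/2-2)=c_n/4$. Substituting $c_k=\tfrac23(5^k-(-1)^k)$ completes the proof. ∎
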